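\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{lmodern}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cb}{\mathrm{cb}}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Howe-Moore theorem]{A short proof of the Howe-Moore theorem for quantum groups and rigid $C^{\ast}$-tensor categories}
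\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arano, de Laat and Wahl showed that completely bounded multipliers converge at infinity on the representation category of a $q$-deformation of a connected compact simple Lie group with trivial center. We give a short proof of this theorem, including its general form, which allows an arbitrary center and any rigid $C^{\ast}$-tensor category with the same fusion rules. In place of the Weyl character formula, we average a highest weight matrix coefficient over a conjugacy class. In place of the tube algebra and its von Neumann algebra, we use the positivity of finite Gram matrices.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}
Let $G$ be a connected non-compact simple Lie group with finite center. By the theorem of Howe and Moore \cite{howemoore} and Zimmer \cite{zimmer}, every continuous positive-definite function on $G$ converges at infinity, and Veech \cite{veech} extended this to all weakly almost periodic functions. On a rigid $C^{\ast}$-tensor category, the part of the positive-definite functions is played by the completely positive multipliers of Popa and Vaes \cite{popavaes}. If all of these converge at infinity, one says that the category has the Howe-Moore property (see Definition \ref{dfn:hm}). This notion is due to Arano, de Laat and Wahl \cite{adlw}, whose main result is the following.

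\begin{theoremA} \label{thm:hm}
Suppose that $K$ is a connected compact simple Lie group whose center is trivial, and that $0<q\leq 1$. Then all completely bounded multipliers on the representation category $\Rep(K_q)$ of the $q$-deformation $K_q$ converge at infinity. Consequently, $\Rep(K_q)$ has the Howe-Moore property.
\end{theoremA}

As they observed, the case $K=\mathrm{SO}(3)$ has a consequence for subfactors.

\begin{corollaryB}
If $N\subset M$ is a II$_1$ subfactor of finite index at least $4$ with Temperley-Lieb-Jones standard invariant, then the category of $M$-bimodules generated by its Jones tower has the Howe-Moore property.
\end{corollaryB}

The purpose of this article is to give a simpler proof of Theorem \ref{thm:hm}. We obtain it in the general form of \cite[Theorem 3.6]{adlw}, where $K$ may have a center and the category is only required to have the fusion rules of $K$ (see Theorem \ref{thm:generalhm}). The description of the central states on $\mathrm{SU}_q(N)$ in \cite[Theorem C]{adlw} is an independent result, which we do not discuss.

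We keep the outline of \cite{adlw}: a completely bounded multiplier is an integral of normalized characters of $K$, and normalized characters tend to zero away from the center. All the work lies in these two assertions, and we prove both of them directly.\\

The decay of normalized characters goes back to Ragozin \cite{ragozin}, who showed that a convolution power of any continuous central measure on $K$ is absolutely continuous. The proof in \cite{adlw} resolves the singularities of the Weyl character formula, compares the outcome with the Weyl dimension formula, and concludes with a lemma on root subsystems. The estimates of Hare \cite{hare} and the recent proof of Borodako and Sawicki \cite{borodakosawicki} also rest on the character formula. For bounds in classical groups of large rank, see \cite{agkl}.

Our argument (see Proposition \ref{prop:characters}) starts from the fact that highest weight matrix coefficients multiply when the weights are added. A normalized character is therefore bounded by the integral of a high power of one of finitely many functions, each of which is less than $1$ almost everywhere. Neither of Weyl's formulas is needed, there are no convolution powers to study, and singular elements require no separate treatment. The integral formula that we use is classical. It is the group case of the compact analogue of Harish-Chandra's formula for spherical functions, which Clerc \cite{clerc} analyzed by the method of stationary phase. The fact that proper analytic subsets are null sets is also an ingredient of Ragozin's proof. We are not aware of an earlier derivation of the decay from these two facts alone.\\

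For the integral representation, \cite{adlw} uses that a completely bounded multiplier induces a normal completely bounded map on the von Neumann algebra of Ocneanu's tube algebra. This is a theorem of Arano and Vaes \cite[Proposition 5.1]{aranovaes}; see also \cite[Section 5]{adlwfourier} and, for quantum groups, \cite[Section 6]{popavaes}. We do not use it. Instead, we compute the supremum norm of a linear combination of characters from finite matrices of morphisms, on which the multiplier acts by its very definition (see Proposition \ref{prop:bounded}). The model for this is the passage from Schur multipliers to Fourier multipliers on groups \cite{bozejkofendler}. Matrices of the same kind occur in the work of Neshveyev and Yamashita on the regular half-braiding \cite{neshveyevyamashita}, and their positivity is a form of the admissibility of the regular representation \cite[Corollary 4.4]{popavaes}. The simplification is that this positivity, which we verify by hand, is already enough.

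Section \ref{sec:preliminaries} fixes the notation and lists the standard facts that we use. The proofs are in Section \ref{sec:hm}.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Rigid $C^{\ast}$-tensor categories} \label{subsec:cstc}
Let $\cC$ be a rigid $C^{\ast}$-tensor category. As usual, $\cC$ is taken to be strict, with direct sums, subobjects and an irreducible unit $\1$. We write $\Mor(u,v)$ for the morphisms from $u$ to $v$, and we mostly abbreviate $u\ot v$ to $uv$. Let $\Irr(\cC)$ be a set of representatives of the irreducible objects. For $b\in\Irr(\cC)$, the space $\Mor(b,u)$ is a finite-dimensional Hilbert space with $\langle V,W\rangle 1_b=W^*V$.

Every object $u$ has a conjugate $\bar u$ and a standard solution of the conjugate equations. We only need one of its two morphisms, which we denote by $s_u\in\Mor(\1,u\bar u)$. The following properties hold for every choice of standard solutions (see \cite[Section 2.2]{neshveyevtuset}).
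\begin{itemize}
\item[(S1)] (Frobenius reciprocity) The following maps are bijective:
\begin{align*}
 \Mor(\bar u,w)&\to\Mor(\1,uw), & T&\mapsto(1_u\ot T)s_u,\\
 \Mor(vu,w)&\to\Mor(v,w\bar u), & T&\mapsto(T\ot 1_{\bar u})(1_v\ot s_u).
\end{align*}
\item[(S2)] One may take $\overline{uv}=\bar v\bar u$ and $s_{uv}=(1_u\ot s_v\ot 1_{\bar u})s_u$.
\item[(S3)] Put $\Tr(X)=s_u^*(X\ot 1_{\bar u})s_u$ for $X\in\End(u)$. Then $\Tr(T^*T)=\Tr(TT^*)$ for all $T\in\Mor(u,v)$.
\item[(S4)] For $T\in\Mor(u,v)$, define $T^\vee\in\Mor(\bar v,\bar u)$ by $(T\ot 1_{\bar u})s_u=(1_v\ot T^\vee)s_v$. Then $(T^*)^\vee=(T^\vee)^*$.
\end{itemize}
The dimension of $u$ is $d(u)=\Tr(1_u)=\|s_u\|^2$. For each $a\in\Irr(\cC)$, we fix $\bar a$ and $s_a$, and we consider the unit vector
\[
 e_a=d(a)^{-1/2}s_a\in\Mor(\1,a\bar a).
\]

\subsection{Multipliers} \label{subsec:multipliers}
The next definition is taken from \cite{popavaes}.
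\begin{definition}
Linear maps $\theta=\theta_{u,v}:\End(u\ot v)\to\End(u\ot v)$, given for all pairs of objects $u,v$, form a multiplier on $\cC$ if
\begin{align}
 \theta\big((S_1\ot T_1)X(S_2\ot T_2)\big)&=(S_1\ot T_1)\,\theta(X)\,(S_2\ot T_2), \label{eq:natural}\\
 \theta_{wu,vw'}(1_{w}\ot X\ot 1_{w'})&=1_{w}\ot\theta_{u,v}(X)\ot 1_{w'} \label{eq:stable}
\end{align}
whenever these expressions are defined. The multiplier is completely bounded if the quantity $\sup_{u,v}\|\theta_{u,v}\|_{\cb}$ is finite, and it is completely positive if each $\theta_{u,v}$ is.
\end{definition}
The space $\Mor(u_1\ot v_1,u_2\ot v_2)$ is a corner of $\End((u_1\oplus u_2)\ot(v_1\oplus v_2))$. In this way $\theta$ extends to all such spaces, and \eqref{eq:natural} and \eqref{eq:stable} remain valid. For irreducible $u$, the space $\Mor(\1\ot\1,u\ot\bar u)$ is spanned by $s_u$, so that
\begin{equation} \label{eq:omega}
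 \theta(s_u)=\omega(u)s_u
\end{equation}
for a function $\omega:\Irr(\cC)\to\C$. This is the usual identification of multipliers with functions \cite[Proposition 3.6]{popavaes}. We call $\omega$ a multiplier as well, and we put $\|\omega\|_{\cb}=\sup_{u,v}\|\theta_{u,v}\|_{\cb}$. By \eqref{eq:stable}, we have $\theta_{u,v}(1)=\omega(\1)1$. Hence a completely positive multiplier is completely bounded, with $\|\omega\|_{\cb}=\omega(\1)$.

\subsection{Fusion rules of compact simple Lie groups} \label{subsec:fusion}
Let $K$ be a connected compact Lie group that is simple, in the sense that its Lie algebra is simple. Its center $Z(K)$ is finite, and its universal cover is compact. We use the basic representation theory of $K$ as presented in \cite{broeckertomdieck}. Let $P_+$ be the set of highest weights of the irreducible unitary representations of $K$. For $\lambda\in P_+$, we denote the representation by $\pi_\lambda$, its character by $\chi_\lambda$, and the scalar by which $z\in Z(K)$ acts by $z^\lambda$. The notation $\lambda\to\infty$ means that $\lambda$ leaves every finite subset of the countable set $P_+$.

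We equip $K$ with its Haar probability measure and put $\cR=\mathrm{span}\{\chi_\lambda\mid\lambda\in P_+\}$. By the Peter-Weyl theorem, $\cR$ is uniformly dense in the $C^{\ast}$-algebra $C(K)^K$ of continuous class functions, and the $\chi_\lambda$ form an orthonormal basis of the space $L^2(K)^K$ of square-integrable class functions.

We say that $\cC$ has the fusion rules of $K$ if $\Irr(\cC)$ is identified with $P_+$ in a way that preserves the multiplicities in tensor products. For an object $u$, let $\chi_u\in\cR$ be the sum of the characters of its irreducible summands. Then, for all objects $u,v$ and all $a,b\in\Irr(\cC)$,
\[
 \chi_{\1}=1,\qquad \chi_{uv}=\chi_u\chi_v,\qquad \chi_{\bar u}=\overline{\chi_u},\qquad \dim\Mor(b,au)=\langle\chi_u\chi_a,\chi_b\rangle.
\]
For $0<q\leq1$, the category $\Rep(K_q)$ has the fusion rules of $K$ (see \cite[Section 2.4]{neshveyevtuset}). Nothing else about $K_q$ will be used.

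\section{The Howe-Moore property} \label{sec:hm}
We first recall the definition from \cite{adlw}.
\begin{definition} \label{dfn:hm}
The category $\cC$ has the Howe-Moore property if each of its completely positive multipliers is the sum of a constant and a function in $c_0(\Irr(\cC))$.
\end{definition}
Throughout this section, $K$ is a connected compact simple Lie group. We begin with the decay of its normalized characters.

\begin{proposition} \label{prop:characters}
If $g\in K\setminus Z(K)$, then $\chi_\lambda(g)/\chi_\lambda(1)\to0$ as $\lambda\to\infty$.
\end{proposition}
\begin{proof}
Lifting $g$ and the representations to the universal cover, we may assume that $K$ is simply connected. Then $P_+$ consists of the sums $\lambda=\sum_{i=1}^r n_i\varpi_i$ with integers $n_i\geq0$, where $\varpi_1,\dots,\varpi_r$ are the fundamental weights.

Let $\xi_\lambda$ be a highest weight unit vector of $\pi_\lambda$, and put $f_\lambda(k)=\langle\pi_\lambda(k)\xi_\lambda,\xi_\lambda\rangle$, so that $|f_\lambda|\leq1$. Since $\xi_\lambda\ot\xi_\nu$ is a highest weight unit vector of a copy of $\pi_{\lambda+\nu}$ in $\pi_\lambda\ot\pi_\nu$, we have $f_{\lambda+\nu}=f_\lambda f_\nu$. By Schur's lemma, the operator $\int_K\pi_\lambda(k^{-1}gk)\,dk$ is the scalar $\chi_\lambda(g)/\chi_\lambda(1)$. Therefore, for every $i$,
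\[
 \frac{|\chi_\lambda(g)|}{\chi_\lambda(1)}=\Big|\int_K f_\lambda(k^{-1}gk)\,dk\Big|\leq\int_K|f_{\varpi_i}(k^{-1}gk)|^{n_i}\,dk.
\]
As $\lambda\to\infty$, we have $\max_i n_i\to\infty$. By dominated convergence, it thus suffices to show, for each $i$, that $|f_{\varpi_i}(k^{-1}gk)|<1$ for almost every $k$.

Write $\pi=\pi_{\varpi_i}$ and $\xi=\xi_{\varpi_i}$. By the equality case of the Cauchy-Schwarz inequality, $|f_{\varpi_i}(k^{-1}gk)|=1$ only if $\pi(k)\xi$ lies in one of the finitely many eigenspaces of $\pi(g)$. The operator $\pi(g)$ is not scalar, because $\Ad(g)\neq\mathrm{id}$ and $\pi$ is injective on the simple Lie algebra of $K$. So each eigenspace is orthogonal to some vector $\eta\neq0$. The function $k\mapsto\langle\pi(k)\xi,\eta\rangle$ is real analytic on the connected manifold $K$, and it is not identically zero because $\pi$ is irreducible. Its zero set therefore has measure zero.
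\end{proof}

Next, let $\cC$ be any rigid $C^{\ast}$-tensor category. Take $a,b\in\Irr(\cC)$, an object $u$ and $V\in\Mor(b,au)$. By (S1), there is a unique $V'\in\Mor(\bar a,u\bar b)$ such that
\begin{equation} \label{eq:prime}
 (1_a\ot V')e_a=(V\ot1_{\bar b})e_b.
\end{equation}
Define morphisms from $a\ot\bar a$ to $b\ot\bar b$ by
\[
 \ell(V)=(V^*\ot1_{\bar b})(1_a\ot V')\qquad\text{and}\qquad L_{ba}(u)=\sum_V\ell(V),
\]
where $V$ runs through an orthonormal basis of $\Mor(b,au)$. Since $V'$ depends linearly on $V$, the sum is independent of the basis. Note that $L_{ba}(\1)$ is the identity if $a=b$ and is zero otherwise.

\begin{lemma} \label{lem:matrices}
For $a,b,c\in\Irr(\cC)$ and objects $u,v$, the following statements hold.
\begin{enumerate}[(i)]
\item $L_{ba}(u)e_a=\dim\Mor(b,au)\,e_b$.
\item If $u\cong\bigoplus_ju_j$, then $L_{ba}(u)=\sum_jL_{ba}(u_j)$.
\item $L_{ca}(uv)=\sum_{b\in\Irr(\cC)}L_{cb}(v)L_{ba}(u)$, where only finitely many terms are nonzero.
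\item $L_{ba}(u)^*=L_{ab}(\bar u)$.
\item If $u$ is irreducible and $\theta$ is a multiplier with function $\omega$, then $\theta(L_{ba}(u))=\omega(u)L_{ba}(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:prime}, we have $\ell(V)e_a=(V^*V\ot1)e_b=\|V\|^2e_b$.

(ii) Let $J_j\in\Mor(u_j,u)$ be isometries realizing the direct sum. If $V$ runs through orthonormal bases of the spaces $\Mor(b,au_j)$, then $U=(1_a\ot J_j)V$ runs through an orthonormal basis of $\Mor(b,au)$. By \eqref{eq:prime}, we have $U'=(J_j\ot1_{\bar b})V'$, and hence $\ell(U)=\ell(V)$.

(iii) Let $b$ run through $\Irr(\cC)$, and let $V$ and $W$ run through orthonormal bases of $\Mor(b,au)$ and $\Mor(c,bv)$. Then $U=(V\ot1_v)W$ runs through an orthonormal basis of $\Mor(c,auv)$. Applying \eqref{eq:prime} twice gives $U'=(1_u\ot W')V'$, and hence
\[
 \ell(U)=(W^*\ot1_{\bar c})(V^*\ot W')(1_a\ot V')=\ell(W)\ell(V).
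\]

(iv) Put $\kappa=(d(a)/d(b))^{1/2}$, choose $s_{au}$ as in (S2), and let $V\in\Mor(b,au)$. We have
\[
 (V\ot1_{\bar b})e_b=d(b)^{-1/2}(1_{au}\ot V^\vee)s_{au}=\kappa\,(1_{au}\ot V^\vee)(1_a\ot s_u\ot1_{\bar a})e_a.
\]
Thus $V'=\kappa\,(1_u\ot V^\vee)(s_u\ot1_{\bar a})$, and
\begin{equation} \label{eq:cup}
 \ell(V)=\kappa\,(V^*\ot V^\vee)(1_a\ot s_u\ot1_{\bar a}).
\end{equation}
Now put $W=\kappa\,(V^*\ot1_{\bar u})(1_a\ot s_u)\in\Mor(a,b\bar u)$. Then
\[
 (W\ot1_{\bar a})e_a=d(b)^{-1/2}(V^*\ot1_{\bar u\bar a})s_{au}=(1_b\ot(V^*)^\vee)e_b.
\]
The first equality and (S3) give $\|W\|^2=d(b)^{-1}\Tr(VV^*)=\|V\|^2$. So, by (S1), the map $V\mapsto W$ is an antiunitary from $\Mor(b,au)$ onto $\Mor(a,b\bar u)$. The second equality and (S4) give $W'=(V^\vee)^*$, whence
\[
 \ell(W)=(W^*\ot1_{\bar a})(1_b\ot W')=\kappa\,(1_a\ot s_u^*\ot1_{\bar a})(V\ot(V^\vee)^*)=\ell(V)^*.
\]
Summing over an orthonormal basis proves (iv).

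(v) By \eqref{eq:stable} and \eqref{eq:omega}, the map $\theta$ multiplies $1_a\ot s_u\ot1_{\bar a}\in\Mor(a\ot\bar a,au\ot\bar u\bar a)$ by $\omega(u)$. Now apply \eqref{eq:natural} to \eqref{eq:cup}.
\end{proof}

The lemma lets us transfer a multiplier from the category to the class functions on $K$.

\begin{proposition} \label{prop:bounded}
Suppose that $\cC$ has the fusion rules of $K$, and let $\omega$ be a completely bounded multiplier on $\cC$. Then the linear map $M_\omega:\cR\to\cR$ given by $M_\omega\chi_\lambda=\omega(\lambda)\chi_\lambda$ satisfies
\[
 \|M_\omega x\|_\infty\leq\|\omega\|_{\cb}\|x\|_\infty\qquad\text{for all }x\in\cR.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:matrices}(ii), the formula $L_{ba}(\chi_u)=L_{ba}(u)$ defines a linear map on $\cR$. For a finite nonempty set $F\subset\Irr(\cC)$ and $x\in\cR$, consider the matrix
\[
 L_F(x)=\big(L_{ba}(x)\big)_{b,a\in F}\in B_F:=\End\Big(\bigoplus_{a\in F}a\ot\bar a\Big).
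\]
We claim that
\begin{equation} \label{eq:norm}
 \|x\|_\infty=\sup_F\|L_F(x)\|.
\end{equation}

For $y\in\cR$, parts (iii) and (iv) of the lemma give
\[
 L_{ca}(|y|^2)=\sum_{b\in\Irr(\cC)}L_{bc}(y)^*L_{ba}(y).
\]
So $L_F(|y|^2)$ is a Gram matrix, and in particular it is positive. Moreover, $L_F(\chi_\lambda)=0$ unless $\lambda$ is one of the finitely many irreducible summands of the objects $\bar ab$ with $a,b\in F$. The formula $L_F(x)=\sum_\lambda\langle x,\chi_\lambda\rangle L_F(\chi_\lambda)$ therefore extends $L_F$ to a continuous map $C(K)^K\to B_F$. This map is unital, and it is positive because $\cR$ is dense. A unital positive map between $C^{\ast}$-algebras is contractive \cite[Corollary 2.9]{paulsen}, so $\|L_F(x)\|\leq\|x\|_\infty$.

Conversely, part (i) of the lemma gives $e_b^*L_{ba}(x)e_a=\langle x\chi_a,\chi_b\rangle$. Compressing $L_F(x)$ by the isometry $\bigoplus_{a\in F}e_a$ thus yields the $F\times F$ corner of the matrix of multiplication by $x$ on $L^2(K)^K$. The norms of these corners increase to $\|x\|_\infty$, which proves \eqref{eq:norm}.

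Finally, let $\theta$ be the family of maps corresponding to $\omega$, and put $w=\bigoplus_{a\in F}a$ and $\bar w=\bigoplus_{a\in F}\bar a$. Then $B_F$ is a corner of $\End(w\ot\bar w)$, on which $\theta_{w,\bar w}$ acts entrywise by \eqref{eq:natural}. Part (v) of the lemma gives $L_F(M_\omega x)=\theta_{w,\bar w}(L_F(x))$. Hence $\|L_F(M_\omega x)\|\leq\|\omega\|_{\cb}\|L_F(x)\|$, and the result follows from \eqref{eq:norm}.
\end{proof}

The two propositions combine, in the same way as in \cite{adlw}, to give the general form of the theorem.

\begin{theorem} \label{thm:generalhm}
Suppose that the rigid $C^{\ast}$-tensor category $\cC$ has the fusion rules of a connected compact simple Lie group $K$, and let $\omega$ be a completely bounded multiplier on $\cC$. Then there are scalars $c(z)$, indexed by $z\in Z(K)$, with $\sum_z|c(z)|\leq\|\omega\|_{\cb}$ and
\[
 \lim_{\lambda\to\infty}\Big(\omega(\lambda)-\sum_{z\in Z(K)}c(z)z^\lambda\Big)=0.
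\]
If $Z(K)$ is trivial, then $\omega$ converges at infinity, and $\cC$ has the Howe-Moore property.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:bounded}, the functional $x\mapsto(M_\omega x)(1)$ on $\cR\subset C(K)$ has norm at most $\|\omega\|_{\cb}$. By the Hahn-Banach and Riesz representation theorems, it is given by a complex measure $\mu$ on $K$ with $\|\mu\|\leq\|\omega\|_{\cb}$. Put $c(z)=\mu(\{z\})$. Taking $x=\chi_\lambda/\chi_\lambda(1)$, we find
\[
 \omega(\lambda)=\sum_{z\in Z(K)}c(z)z^\lambda+\int_{K\setminus Z(K)}\frac{\chi_\lambda(g)}{\chi_\lambda(1)}\,d\mu(g).
\]
The integrand has modulus at most $1$ and tends to zero pointwise by Proposition \ref{prop:characters}, so the integral tends to zero. The last assertion follows because completely positive multipliers are completely bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hm} and Corollary B]
Theorem \ref{thm:hm} is the case $\cC=\Rep(K_q)$ of Theorem \ref{thm:generalhm}. The subfactor in Corollary B has principal graph $A_\infty$, and its category of $M$-bimodules has the fusion rules of $\mathrm{SO}(3)$ (see e.g.~\cite{popavaes}). Since $\mathrm{SO}(3)$ has trivial center, Theorem \ref{thm:generalhm} applies again.
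\end{proof}

\begin{remark}
Theorem \ref{thm:generalhm} also covers the remaining examples of \cite{adlw}. These are the representation categories of $\mathrm{SU}_q(2)$ with $q<0$ and of the free orthogonal quantum groups, for which $K=\mathrm{SU}(2)$, and the Kazhdan-Wenzl categories, for which $K=\mathrm{SU}(N)$.
\end{remark}

\end{document}
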